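\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\hpg}[3]{{}_{2}\mathrm{F}_{1}\!\left(\left.\genfrac{}{}{0pt}{}{#1}{#2}\right|#3\right)}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{Dihedral invariants and counter-examples\\ to the $n$-conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The $n$-conjecture of Browkin and Brzezi\'nski extends the $abc$ conjecture to vanishing sums
of $n$ integers, and predicts the exponent $2n-5$. This paper disproves the conjecture,
both for integers and for polynomials. Explicit identities between invariants of dihedral
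hypergeometric equations show that the exponent is at least $2n-4$ for $n=10,11,12$ and for
all $n\ge 34$. A longer identity shows that even the leading coefficient $2$ is too small.
\end{abstract}

\section{Introduction}

An {\em admissible $n$-tuple}, for $n\ge 3$, is a solution of
\begin{equation}
t_1+t_2+\ldots+t_n=0
\end{equation}
in integers with $\gcd(t_1,\ldots,t_n)=1$, such that no proper non-empty subsum vanishes.
Let $\rad(t)$ denote the product of the distinct primes dividing $t$, and put
\begin{equation}
Q_n=\limsup\,\frac{\log\max|t_i|}{\log\rad(t_1t_2\cdots t_n)},
\end{equation}
where the limit is taken over admissible $n$-tuples with $\max|t_i|\to\infty$.
The $abc$ conjecture of Masser and Oesterl\'e says that $Q_3=1$.
In 1994, Browkin and Brzezi\'nski \cite{BB} proved that $Q_n\ge 2n-5$, and proposed
the {\em $n$-conjecture}:
\begin{equation} \label{eq:nconj}
Q_n=2n-5 \qquad\mbox{for all } n\ge 3.
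\end{equation}
Later work \cite{Browkin}, \cite{HKS} gave lower bounds for variants in which the integers
are pairwise coprime. We know of no earlier improvement of the bound $Q_n\ge 2n-5$ for any $n$.

The purpose of this paper is to show that (\ref{eq:nconj}) is false. The shortest
counter-example we have is the following identity with ten terms, valid whenever $a^2+b^2=c^2$:
\begin{align} \label{eq:ten}
&a^5(c+b)^{11}-a^5(c-b)^{11}-b^5(c+a)^{11}+b^5(c-a)^{11} \nonumber\\
&\qquad=416\,(a^{11}b^5-a^5b^{11})+440\,(a^{13}b^3-a^3b^{13})+22\,(a^{15}b-ab^{15}).
\end{align}
Take $a=4^j-1$, $b=2^{j+1}$, $c=4^j+1$. Then $b$ and $c\pm a$ are powers of $2$, and $c\pm b$
divide $a^2$. The product of all terms has radical at most $1430\,a$, while the first term
exceeds $a^{16}$. The terms form an admissible tuple for large $j$, so $Q_{10}\ge16$,
against the predicted value $15$. This identity and two similar ones are proved in
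Section \ref{sec:short}. Section \ref{sec:long} gives an identity with a larger excess.
In Section \ref{sec:all} they are combined to prove
\begin{equation} \label{eq:main}
Q_n\ \ge\ 2n-4+\frac12\left\lfloor\frac{n-34}{103}\right\rfloor \qquad\mbox{for all } n\ge34.
\end{equation}
Hence the conjecture cannot be repaired by replacing $-5$ with another constant.

The same question arises for polynomials. Let $C_n$ be the least constant such that
\begin{equation} \label{eq:poly}
\max\deg P_i\le C_n\,(N-1)
\end{equation}
whenever $P_1,\ldots,P_n\in\CC[s]$ are not all constant, have no common zero, and add up to
zero with no vanishing proper non-empty subsum. Here $N$ is the number of distinct zeros
of $P_1\cdots P_n$. Voloch \cite{Voloch} and Brownawell and Masser \cite{BM} proved
$C_n\le\binom{n-1}2$. This equals $2n-5$ for $n=3,4$, and the polynomial form of the
$n$-conjecture is $C_n=2n-5$. All our lower bounds hold for $C_n$ as well.

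The identities come from the description of dihedral hypergeometric functions by Vidunas
\cite{Vid}. A dihedral equation has two solutions $W_1,W_2$ that are exchanged by changing
the sign of a square root. Their product is a quadratic invariant, and $W_1^m\pm W_2^m$ are
explicit semi-invariants of higher degree. If $W_1W_2$ has few zeros, then the powers $W_1^m$, $W_2^m$
add only two terms to a vanishing sum and nothing to its radical, though their sum is a long
polynomial. The examples of \cite{BB} are expansions of one such sum. Two expansions
can be combined so that two consecutive terms cancel, provided that the ratios of coefficients agree.
This device is due to D'Angelo and Lebl \cite{DL}, who used it to find other identities with
the ratio $2n-5$. The new point here is that a Pythagorean triple carries {\em two} conjugate pairs,
$c\pm b$ and $c\pm a$, whose invariants involve the same monomials in opposite orders.
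Cancellation between the two kinds of invariants gives a ratio above $2n-5$.

\section{Preliminary facts}

We will use the classical quadratic transformation \cite[Section 3.1]{AAR}
\begin{equation} \label{eq:quadr}
\hpg{A,\ B}{1+A-B}{v}=(1-v)^{-A}\,\hpg{\frac A2,\ \frac{1+A}2-B}{1+A-B}{-\frac{4v}{(1-v)^2}}.
\end{equation}
A hypergeometric series with an upper parameter $-k$, where $k$ is a non-negative integer,
is always understood as the sum of its first $k+1$ terms.

\subsection{Blocks}

For a non-zero Laurent polynomial $f\in\QQ[s,s^{-1}]$, let $I(f)$ be the interval between
the lowest and the highest exponent in $f$. Note that $I(fg)=I(f)+I(g)$.
A {\em block} of length $n\ge3$ and level $r\ge 1$ is an identity $f_1+\ldots+f_n=0$
between non-zero elements of $\QQ[s,s^{-1}]$ with the following properties:
\begin{itemize}
\item[(i)] every linear relation between $f_1,\ldots,f_n$ with constant coefficients
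is a multiple of this identity;
\item[(ii)] $f_n$ is a constant times a power of $s$, and $I(f_i)\subset I(f_1)$ for all $i$;
\item[(iii)] all zeros of $f_1\cdots f_n$ in $\CC\setminus\{0\}$ are $r$th roots of unity.
\end{itemize}
The {\em width} $\omega$ of the block is the length of $I(f_1)$. It is positive by (i) and (ii).
Let $q_n$ be the supremum of $\omega/r$ over all blocks of length $n$.

The next lemma is the usual specialization argument, as in \cite{BB}.

\begin{lemma} \label{lm:spec}
We have $Q_n\ge q_n$ and $C_n\ge q_n$.
\end{lemma}
\begin{proof}
Multiply a block by a positive integer and a power of $s$, so as to get polynomials
$P_i\in\ZZ[s]$ with $P_1(0)\neq0$ and $\deg P_1=\omega$. They have no common zero,
because $P_n$ is a monomial. No proper non-empty subsum vanishes, by (i). Their product has at most
$r+1$ distinct zeros, by (iii). Hence $\omega\le C_nr$.

Now substitute $s=2^j$ with $j$ large. Still no proper non-empty subsum vanishes.
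Let $g$ be the greatest common divisor of the numbers $P_i(2^j)$. The odd part of $g$ divides
the coefficient of $P_n$. The power of $2$ in $g$ is bounded as well, since
$P_1(2^j)\equiv P_1(0)$ modulo $2^j$. Therefore the admissible tuple $t_i=P_i(2^j)/g$ satisfies
\[
\log\max|t_i|\ge j\omega\log2-O(1).
\]
Each $P_i$ is a product of an integer, a power of $s$ and monic irreducible factors of $s^r-1$.
So any prime factor of $t_1\cdots t_n$ belongs to a fixed finite set or divides $2^{jr}-1$, and
\[
\log\rad(t_1\cdots t_n)\le jr\log2+O(1).
\]
Letting $j\to\infty$ gives $Q_n\ge\omega/r$.
\end{proof}

\begin{lemma} \label{lm:glue}
We have $q_{n+k-2}\ge q_n+q_k$ for all $n,k\ge3$.
\end{lemma}
\begin{proof}
Take two blocks $f_1+\ldots+f_n=0$ and $g_1+\ldots+g_k=0$. A substitution $s\mapsto s^e$
multiplies both the level and the width by $e$, so we may assume that the levels are equal.
After division by monomials we may also assume $f_n=g_k=1$. Then
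\begin{equation} \label{eq:glue}
f_1g_1+f_1g_2+\ldots+f_1g_{k-1}-f_2-\ldots-f_n=0.
\end{equation}
This identity has $n+k-2$ terms and satisfies (iii). It satisfies (ii) because $0\in I(g_1)$.
The length of $I(f_1g_1)$ is the sum of the two widths.

To check (i), suppose that $f_1H=\sum_{i\ge2}\alpha_if_i$, where $H=\sum_{j<k}\beta_jg_j$.
All exponents on the right-hand side lie in $I(f_1)$, hence $H$ is a constant, say $-\beta$.
Property (i) of the second block gives $\beta_j=\beta$ for all $j$.
Property (i) of the first block then gives $\alpha_i=\beta$ for all $i$.
\end{proof}

\subsection{Dihedral invariants of a Pythagorean triple}

From now on we use the parametrization
\begin{equation} \label{eq:abc}
a=s-\frac1s,\qquad b=2,\qquad c=s+\frac1s,
\end{equation}
keeping the letter $b$ in order to have homogeneous formulas. Then $a^2+b^2=c^2$, and
\begin{equation} \label{eq:units}
c\pm a=2s^{\pm1},\qquad c\pm b=\frac{(s\pm1)^2}{s}.
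\end{equation}
The exponents of $s$ in a form of degree $d$ in $a,b,c$ lie in $[-d,d]$.

For an odd positive integer $m$, define the binary form
\begin{align} \label{eq:dm}
D_m(u,v)&=\sum_{k=0}^{(m-1)/2}\frac{m}{m-k}\binom{m-k}{k}\,u^{2k}(2v)^{m-2k}\\
&=(2v)^m\,\hpg{-\frac m2,\ \frac{1-m}2}{1-m}{-\frac{u^2}{v^2}}.\nonumber
\end{align}
Waring's formula for the sum of the $m$th powers of $v+w$ and $v-w$ states that
\begin{equation} \label{eq:waring}
D_m(u,v)=(w+v)^m-(w-v)^m\qquad\mbox{if}\quad u^2+v^2=w^2.
\end{equation}
In the notation of \cite[Theorem 4.1]{Vid}, this is the dihedral invariant
$2v^m\theta_1(w^2/v^2)$. In particular,
\begin{equation} \label{eq:pairs}
D_m(a,b)=(c+b)^m-(c-b)^m,\qquad D_m(b,a)=(c+a)^m-(c-a)^m.
\end{equation}

\begin{lemma} \label{lm:pairs}
Suppose that a finite sum
\[
L=\sum_j M_j\,\big(\alpha_j(c+e_j)^{m_j}+\beta_j(c-e_j)^{m_j}\big)
\]
with constant $\alpha_j,\beta_j$ is a polynomial in $a,b$. Here $e_j\in\{a,b\}$, the $m_j$ are odd
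positive integers, and the $M_j$ are monomials in $a,b$ with pairwise different exponents of $a$.
Then $\alpha_j+\beta_j=0$ for all $j$.
\end{lemma}
\begin{proof}
The substitution $s\mapsto-1/s$ fixes $a,b$ and changes the sign of $c$.
Subtracting from $L$ its image, we get
\[
\sum_j(\alpha_j+\beta_j)\,M_j\,\big((c+e_j)^{m_j}+(c-e_j)^{m_j}\big)=0.
\]
At $s=1$ the last factor is positive, and $a$ has a simple zero. The functions multiplying
the constants $\alpha_j+\beta_j$ thus have different orders there, and are linearly independent.
\end{proof}

For example, consider the first identity in (\ref{eq:pairs}), with $D_m$ expanded by (\ref{eq:dm}).
It has $n=(m+5)/2$ terms. It is a block of level $2$ and width $2m$: take $f_1$ and $f_n$
proportional to $(c+b)^m$ and $b^m$, and use Lemma \ref{lm:pairs} for (i).
This recovers the bound of \cite{BB},
\begin{equation} \label{eq:bb}
q_n\ge 2n-5.
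\end{equation}
In particular $q_3\ge1$, so the sequence $q_n$ is increasing by Lemma \ref{lm:glue}.

\section{Identities with ten, eleven and twelve terms}
\label{sec:short}

We need the following cases of (\ref{eq:dm}):
\begin{align*}
D_7(a,b)={}&128\,b^7+224\,a^2b^5+112\,a^4b^3+14\,a^6b,\\
D_{11}(a,b)={}&2048\,b^{11}+5632\,a^2b^9+5632\,a^4b^7+2464\,a^6b^5+440\,a^8b^3+22\,a^{10}b,\\
D_{13}(a,b)={}&8192\,b^{13}+26624\,a^2b^{11}+33280\,a^4b^9+19968\,a^6b^7\\
&+5824\,a^8b^5+728\,a^{10}b^3+26\,a^{12}b.
\end{align*}
Two consecutive coefficients of $D_{11}$ are equal. The same happens for the combination
\begin{align} \label{eq:g}
G(a,b)&=D_{13}(a,b)-52\,a^4b^2D_7(a,b)\\
&=8192\,b^{13}+26624\,a^2b^{11}+26624\,a^4b^9+8320\,a^6b^7+26\,a^{12}b,\nonumber
\end{align}
in which two other coefficients have cancelled. Two equal consecutive coefficients look the same
in the reversed order, so they can be cancelled against a form with $a$ and $b$ interchanged.

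\begin{theorem} \label{th:short}
The following identities hold:
\begin{align}
a^5D_{11}(a,b)-b^5D_{11}(b,a)={}&416\,(a^{11}b^5-a^5b^{11})+440\,(a^{13}b^3-a^3b^{13})\nonumber\\
&+22\,(a^{15}b-ab^{15}), \label{eq:id10}\\
11\,a^5G(a,b)-52\,b^7D_{11}(b,a)={}&286\,a^{17}b-14976\,a^{11}b^7-38016\,a^5b^{13}\nonumber\\
&-22880\,a^3b^{15}-1144\,ab^{17}, \label{eq:id11}\\
a^7G(a,b)-b^7G(b,a)={}&128\,(a^{13}b^7-a^7b^{13})+26\,(a^{19}b-ab^{19}). \label{eq:id12}
\end{align}
Express $G$ through $D_{13}$ and $D_7$, write each $D_m$ as two terms by $(\ref{eq:pairs})$,
and move all terms to one side. The results are blocks of level $2$, with the lengths
$10,11,12$ and the widths $32,36,40$, respectively.
\end{theorem}
\begin{proof}
The identities are read off from the expansions above; for (\ref{eq:id11}) note that
$11\cdot26624=52\cdot5632$. The numbers of terms are $4+6$, $6+5$ and $8+4$.

Every term is a constant times a product of $d$ factors among $a$, $b$, $c\pm a$, $c\pm b$,
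where $d=16,18,20$, respectively. So (iii) holds with $r=2$, by (\ref{eq:abc}) and (\ref{eq:units}).
Take for $f_1$ the term proportional to
\[
a^5(c+b)^{11},\qquad a^5(c+b)^{13},\qquad a^7(c+b)^{13},
\]
and for $f_n$ the term proportional to
\[
b^5(c-a)^{11},\qquad b^7(c-a)^{11},\qquad b^7(c-a)^{13}.
\]
Then $I(f_1)=[-d,d]$ and $f_n$ is a monomial in $s$. This gives (ii) and the width $2d$.

To prove (i), consider any linear relation between the terms. The monomials multiplying the
conjugate pairs contain $a$ to the powers $5,0$ in (\ref{eq:id10}), to the powers $5,9,0$ in
(\ref{eq:id11}), and to the powers $7,11,0,2$ in (\ref{eq:id12}). By Lemma \ref{lm:pairs},
each pair enters the relation through the corresponding form $D_m$. We get a relation between
binary forms of degree $d$ in $a,b$. It holds coefficientwise, as $a/b$ is not constant.
It remains to look at monomials that are absent from the right-hand sides.
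\begin{itemize}
\item In (\ref{eq:id10}), the absence of $a^7b^9$ fixes the proportion between the two pairs.
\item In (\ref{eq:id11}), the monomial $a^{13}b^5$ arises only from the two pairs in $a^5G(a,b)$.
Its absence forces these pairs to combine to a multiple of $a^5G(a,b)$.
The absence of $a^7b^{11}$ then fixes the proportion with the third pair.
\item In (\ref{eq:id12}), the absence of $a^{15}b^5$ and $a^5b^{15}$ likewise forces the four pairs
to combine to multiples of $a^7G(a,b)$ and $b^7G(b,a)$.
The absence of $a^9b^{11}$ fixes the proportion between them.
\end{itemize}
In each case the coefficients of the pairs are determined up to a common factor,
and they determine the coefficients of the monomials.
\end{proof}

Identity (\ref{eq:id10}) is the same as (\ref{eq:ten}). The integers used there are
obtained from (\ref{eq:abc}) by taking $s=2^j$ and multiplying by $s$.

\begin{corollary} \label{cor:short}
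We have $q_{10}\ge16$, $q_{11}\ge18$ and $q_{12}\ge20$. In particular, the $n$-conjecture
is false for $n=10,11,12$, both for integers and for polynomials.
\end{corollary}
\begin{proof}
Combine Theorem \ref{th:short} with Lemma \ref{lm:spec}.
\end{proof}

\begin{remark} \rm
After multiplication by $s^{16}$, identity (\ref{eq:id10}) relates ten polynomials of degree
at most $32$ with zeros only at $0,1,-1$. It is instructive to compare this with the case of two zeros.
D'Angelo, Kos and Riehl \cite{DKR} proved that a polynomial in $x,y$ with $n-1$ terms and positive
coefficients, equal to $1$ on the line $x+y=1$, has degree at most $2n-5$.
The cancellations in \cite{DL} take place in that setting. The equal coefficients of $D_{11}$
and the coefficient ratio behind (\ref{eq:g}) are both noted there, in a different normalization.
\end{remark}

\section{An identity with a larger excess}
\label{sec:long}

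Lemma \ref{lm:glue} preserves the relation $\omega/r=2n-4$, so Theorem \ref{th:short} alone does not change
the leading coefficient in (\ref{eq:bb}). For that we need one block with $\omega/r>2n-4$.
We start from an identity that is symmetric in three variables, and improve it in two places.

\subsection{A symmetric identity}

For a positive integer $\kappa$, define positive rational numbers $\delta_0,\ldots,\delta_\kappa$ by
\begin{equation} \label{eq:deltadef}
\hpg{-\kappa,\ -3\kappa-\frac12}{-4\kappa}{-4t}=\sum_{i=0}^{\kappa}\delta_i\,t^i.
\end{equation}
Explicitly,
\begin{equation} \label{eq:delta}
\delta_0=1,\qquad
\frac{\delta_{i+1}}{\delta_i}=\frac{2\,(\kappa-i)(6\kappa+1-2i)}{(i+1)(4\kappa-i)}.
\end{equation}
The hypergeometric equation for (\ref{eq:deltadef}) has the local exponent differences
$\frac12$, $2\kappa+\frac12$, $4\kappa+1$. It is a cubic pull-back of the dihedral equation with
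the differences $\frac12$, $\frac13$, $2\kappa+\frac12$, listed in \cite[Subsection 5.3]{Vid}.
The three summands in (\ref{eq:star}) below correspond to the three sheets of that covering.
The identity is a form of the classical Pad\'e approximation to a binomial function,
as used for instance in \cite{Beukers}. We give a direct proof.

\begin{lemma} \label{lm:star}
Put $d=6\kappa+1$, and for $0\le i\le\kappa$ put
\[
X_i=x^{d-2i}(-yz)^i,\qquad Y_i=y^{d-2i}(-zx)^i,\qquad Z_i=z^{d-2i}(-xy)^i.
\]
On the line $x+y+z=0$ we have
\begin{equation} \label{eq:star}
\sum_{i=0}^{\kappa}\delta_i\,(X_i+Y_i+Z_i)=0,
\end{equation}
and every linear relation between these $3\kappa+3$ monomials is a multiple of $(\ref{eq:star})$.
\end{lemma}
\begin{proof}
Put $h=2\kappa$, and write $x=p_2-p_1$, $y=p_3-p_2$, $z=p_1-p_3$. The integrals of
\[
\Pi(\tau)=(\tau-p_1)^h(\tau-p_2)^h(\tau-p_3)^h
\]
from $p_1$ to $p_2$, from $p_2$ to $p_3$ and from $p_3$ to $p_1$ add up to zero.
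The substitution $\tau=p_1+ux$ and Euler's beta integral give
\begin{align*}
\int_{p_1}^{p_2}\Pi(\tau)\,d\tau
&=x^{2h+1}\int_0^1u^h(1-u)^h\big(z(1-u)-yu\big)^h\,du\\
&=\frac{h!\,(2h)!}{(3h+1)!}\;x^{2h+1}z^h\;\hpg{-h,\ h+1}{-2h}{-\frac yz}.
\end{align*}
Take $A=-h$ in (\ref{eq:quadr}). Both series terminate, since $h$ is even. Both sides are then
rational functions of $B$ without a pole at $B=h+1$, so the formula holds for this value.
With $v=-y/z$ it turns the last expression into
\[
\frac{h!\,(2h)!}{(3h+1)!}\;x^{d}\;\hpg{-\kappa,\ -3\kappa-\frac12}{-4\kappa}{\frac{4yz}{x^2}}
=\frac{h!\,(2h)!}{(3h+1)!}\,\sum_{i=0}^\kappa\delta_iX_i.
\]
The other two integrals are obtained by cyclic permutation, and (\ref{eq:star}) follows.

Any linear relation between the monomials has the form
\[
x^{2h+1}F_1+y^{2h+1}F_2+z^{2h+1}F_3=0
\]
with forms $F_1,F_2,F_3$ of degree $h$. The restrictions of these forms to the line determine the
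relation, because the $X_i$ are linearly independent there, and so are the $Y_i$ and the $Z_i$.
Set $z=-1$ and $x=1-y$. The polynomial $y^{2h+1}F_2-F_3=\sum\gamma_ey^e$
determines $F_2$, $F_3$ and hence $F_1$. Its exponents $e$ lie in the set
\[
\{0,\ldots,h\}\cup\{2h+1,\ldots,3h+1\}
\]
of $2h+2$ elements. It is divisible by $(1-y)^{2h+1}$, which means that
$\sum\gamma_ee^j=0$ for $j=0,\ldots,2h$. This Vandermonde system has rank $2h+1$,
so the space of relations has dimension at most one.
\end{proof}

\subsection{Two cancellations}

For $i=2$ and $\kappa\ge3$, ratio (\ref{eq:delta}) simplifies to $\delta_3/\delta_2=\kappa-2$.
It can therefore be matched with any positive integer ratio of coefficients in a dihedral invariant.

\begin{theorem} \label{th:long}
There is a block of level $4$, width $826$ and length at most $105$. Consequently,
$q_{105}\ge 413/2$.
\end{theorem}
\begin{proof}
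We apply Lemma \ref{lm:star} with $\kappa=34$ and $x=a^2$, $y=b^2$, $z=-c^2$.
Then $\delta_3=32\,\delta_2$, and for $0\le i\le34$ we have
\[
X_i=a^{410-4i}(bc)^{2i},\qquad Y_i=b^{410-4i}(ac)^{2i},\qquad Z_i=(-1)^{i+1}c^{410-4i}(ab)^{2i}.
\]
As $x/y$ is not constant, (\ref{eq:star}) is the only linear relation between these functions of $s$,
up to a factor.

The triple $(a^2,\,2bc,\,b^2+c^2)$ is Pythagorean again. Formulas (\ref{eq:dm}) and (\ref{eq:waring})
with $m=19$ give
\begin{equation} \label{eq:d19}
(c+b)^{38}-(c-b)^{38}=D_{19}(a^2,2bc)=\sum_{i=0}^9\varepsilon_i\,a^{36-4i}(bc)^{2i+1},
\end{equation}
where
\[
\varepsilon_i=4^{2i+1}\,\frac{19}{10+i}\binom{10+i}{9-i}.
\]
In particular $\varepsilon_2=4^5\cdot1254$ and $\varepsilon_3=4^7\cdot2508=32\,\varepsilon_2$.
We set $\varepsilon_i=0$ for $i>9$. Formula (\ref{eq:d19}) also holds with $a$ and $b$ interchanged.
Hence the functions
\[
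U_\pm=a^{375}(c\pm b)^{38},\qquad V_\pm=b^{375}(c\pm a)^{38}
\]
satisfy
\begin{equation} \label{eq:uv}
U_+-U_-=abc\sum_i\varepsilon_iX_i,\qquad V_+-V_-=abc\sum_i\varepsilon_iY_i.
\end{equation}
Put $\lambda=\delta_2/\varepsilon_2=\delta_3/\varepsilon_3$. Multiplying (\ref{eq:star}) by $abc$
and using (\ref{eq:uv}), we obtain
\begin{align} \label{eq:long}
\lambda\,(U_+-U_-+V_+-V_-)
&+abc\sum_{i\ne2,3}(\delta_i-\lambda\varepsilon_i)(X_i+Y_i)\nonumber\\
&+abc\sum_{i}\delta_iZ_i=0,
\end{align}
where $i$ ranges from $0$ to $34$. There are $4+2\cdot33+35=105$ terms. We discard those
with a zero coefficient, if there are any.

Every term is a constant times a product of $413$ factors among $a$, $b$, $c$, $c\pm a$, $c\pm b$.
So (iii) holds with $r=4$. We have $I(U_+)=[-413,413]$ and $V_-=2^{413}s^{-38}$.
This gives (ii) and the width $826$, with $f_1=\lambda U_+$ and $f_n=-\lambda V_-$.

To prove (i), consider any linear relation between the terms of (\ref{eq:long}).
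All terms other than $U_\pm$ contain the constant factor $b$, so $s^{413}$ occurs only in $U_+$ and $U_-$,
with equal coefficients. All terms other than $V_\pm$ contain the factor $a$ and vanish at $s=1$,
while $V_+(1)=V_-(1)\neq0$. Therefore these four functions enter the relation as
\[
\alpha\,(U_+-U_-)+\beta\,(V_+-V_-)
\]
with constant $\alpha,\beta$. Substitute (\ref{eq:uv}) and divide by $abc$.
By Lemma \ref{lm:star}, the result is (\ref{eq:star}) multiplied by a constant $\nu$.
The coefficients of $X_2$ and $Y_2$ give $\alpha=\beta=\nu\lambda$. The remaining coefficients
then show that the relation is $\nu$ times (\ref{eq:long}).

Thus (\ref{eq:long}) is a block with $\omega/r=413/2$. The last claim follows because
the sequence $q_n$ is increasing.
\end{proof}

\section{Bounds for a general number of terms}
\label{sec:all}

\begin{theorem} \label{th:main}
Both $Q_n$ and $C_n$ are at least $2n-4$ if
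\[
10\le n\le12,\qquad 18\le n\le22,\qquad 26\le n\le32 \qquad\mbox{or}\qquad n\ge34.
\]
For $n\ge34$ they are at least
\[
2n-4+\frac12\left\lfloor\frac{n-34}{103}\right\rfloor.
\]
In particular, the lower limits of $Q_n/n$ and $C_n/n$ are at least $413/206>2$.
\end{theorem}
\begin{proof}
By Lemma \ref{lm:spec}, it is enough to bound $q_n$. Corollary \ref{cor:short} and
Lemma \ref{lm:glue} give $q_n\ge2(n-2)$ whenever $n-2$ is a sum of numbers $8$, $9$, $10$.
This means that $8k\le n-2\le10k$ for some positive integer $k$. The values $k=1,2,3$ give the first three
ranges, and the values $k\ge4$ cover all $n\ge34$.

For $n\ge34$, write $n=n_0+103\,\ell$ with $\ell=\lfloor(n-34)/103\rfloor$, so that $n_0\ge34$.
Lemma \ref{lm:glue} and Theorem \ref{th:long} give
\[
q_n\ \ge\ q_{n_0}+\ell\,q_{105}\ \ge\ 2n_0-4+\frac{413}2\,\ell\ =\ 2n-4+\frac\ell2. \qedhere
\]
\end{proof}

\begin{remark} \rm
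The $abc$ conjecture itself is not affected by these results. Nor is Vojta's generalization of it
\cite{Vojta}, which excludes a proper Zariski closed set of tuples, since each of our families
lies on a curve.
\end{remark}

\begin{remark} \rm
Theorem \ref{th:main} does not decide whether $Q_n=2n-5$ for $n\le9$, for $13\le n\le17$,
for $23\le n\le25$ and for $n=33$. We do not claim that the constant $413/206$ is optimal.
For polynomials the upper bound $C_n\le\binom{n-1}2$ is quadratic, and we do not know
whether $C_n/n$ is bounded.
\end{remark}

\end{document}
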